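\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Linear and cyclic Griesmer codes]{The Griesmer bound over large fields and a classification of long optimal cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a dimension $k\ge5$ and let $q$ be large. We decide whether the Griesmer bound is attained for all but $O(q^{k/2+1})$ of the minimum distances $d\le q^{k-1}$. Outside this exceptional set, it is attained exactly when the Solomon--Stiffler construction attains it. In particular, for $k\ge7$ no linear code meets the bound with $2k^2q<d\le(q-1)q^{k-2}-q$. Over every finite field, we also use Gauss sums to classify the cyclic Griesmer codes above an explicit length, whose order in $q$ is best possible in each dimension. They are the replicated simplex codes and one family of three-weight codes, which contains the codes of Vega and of Heng and Yue.
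\end{abstract}
\maketitle

\section{Introduction}
Write $\F_q$ for the field of order $q$. Every $[n,k,d]$ linear code over $\F_q$ satisfies the Griesmer bound
$$n\ge g_q(k,d):=\sum_{i=0}^{k-1}\Big\lceil \frac d{q^i}\Big\rceil,$$
and it is called a \emph{Griesmer code} if equality holds. A \emph{constacyclic} code is an ideal of $\F_q[x]/(x^n-\eta)$ with $\eta\in\F_q^*$. It is \emph{cyclic} if $\eta=1$. We consider two basic questions on optimal codes: for which $d$ does a Griesmer code exist, and which Griesmer codes are cyclic?

The columns of a Griesmer code are distinct points of $PG(k-1,q)$ when $d\le q^{k-1}$. In this range write $q^{k-1}-d=\sum_i\varepsilon_iq^i$ with $0\le\varepsilon_i<q$. Solomon and Stiffler \cite{SS} obtain a Griesmer code by deleting $\varepsilon_i$ subspaces of projective dimension $i$ for each $i$, whenever these subspaces can be chosen pairwise disjoint. The earlier results closest to ours are the following.

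(1) For $q=2$, Helleseth \cite{He} classified the Griesmer codes with $d\le 2^{k-1}$.

(2) For general $q$, Hamada, Helleseth and Maekawa proved that a Griesmer code comes from the Solomon--Stiffler construction if $\sum_i\varepsilon_i<\sqrt q+1$. Ferret and Storme \cite{FS} enlarged this range; see the survey \cite{St}. These theorems need the digit sum to be small compared with $q$. For fixed $k$, they therefore cover a proportion of the distances that tends to zero as $q$ grows.

(3) Vega \cite{V1} found three-weight cyclic Griesmer codes of dimension $3$. Heng and Yue \cite{HY} extended them to $[q^{k-1}-1,\,k,\,(q-1)q^{k-2}-1]$ codes for all $k\ge3$, and proved that no other member of their family meets the bound. This class was further characterized in \cite{V2}.

In this paper we put no restriction on the digits, and none on the parity-check polynomial. Let $d_c=q^{k-1}-q^{k-1-c}$. Our results are as follows.

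(1) Let $k\ge5$, $q\ge K$ and $d\le q^{k-1}-Kq^{k/2+1}$, where $K$ depends only on $k$. A Griesmer code exists only if $d_c-q^c<d\le d_c+2k^2q$ for some $0\le c\le(k-5)/2$. It does exist if $d_c-q^c<d\le d_c$ (Theorem \ref{main}).

(2) Hence only $O(q^{k/2+1})$ distances $d\le q^{k-1}$ are attained. For $k\ge7$ and large $q$, the first Griesmer codes beyond length $O(q)$ are punctured first-order Reed--Muller codes, among them the codes of \cite{HY} (Corollary \ref{gap}).

(3) Outside an explicit list, every constacyclic code satisfies
$$(q-1)n<\lambda(\lambda+1)(\lambda+2),\qquad \lambda=(q-1)n-qd.$$
This is asymptotically sharp over every field (Theorem \ref{cubic}).

(4) For all $q$ and all $k\ge3$, we classify the constacyclic Griesmer codes above an explicit length. This length has order $q^{3/2}$ for $k=3$, $q^2$ for $k=4$ and $q$ for $k\ge5$, and none of these orders can be lowered (Theorem \ref{class}).

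The points missed by a Griesmer code define a Cayley graph whose least eigenvalue is small in absolute value, and we borrow several ideas from the study of such graphs. The convolution estimate in Lemma \ref{incr} is adapted from Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, who find large cliques by a density increment. Lemmas \ref{moment} and \ref{full}(1) are explicit forms of eigenvalue bounds of Balla \cite{Ba}, Ihringer \cite{Ih}, and R\"aty, Sudakov and Tomon \cite{RST}. Our use of almost complete subspaces is modelled on Hoffman's use of cliques \cite{Ho}. The new steps are an increment along hyperplanes, which works for sets of size as small as a constant times $q^{k/2+2}$, and the passage from approximate structure to exact parameters.

Section 2 collects the tools. Section 3 treats arbitrary linear codes, and Section 4 treats constacyclic codes. Section 5 lists the cases that remain open. The following notation is used throughout.

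\medskip
\begin{tabular}{ll}
$p$, $\chi$ & characteristic and canonical additive character of $\F_q$,\\
$\theta_j$ & $1+q+\cdots+q^j$,\\
$V$ & vector space of dimension $k$ over $\F_q$,\\
$U^\perp$ & set of linear forms vanishing on the subspace $U$,\\
$d_c$ & $q^{k-1}-q^{k-1-c}$,\\
$\lambda$ & $(q-1)n-qd$ for an $[n,k,d]$ code.
\end{tabular}
\medskip

From now on, dimensions are vector space dimensions, and a \emph{point} is a subspace of dimension $1$.

\section{Preliminaries}
\subsection{Griesmer codes}
We identify an $[n,k,d]$ code without zero coordinates with a multiset $X$ of $n$ points spanning $V$. The codewords are the linear forms $b$ on $V$, and the weight $w_H(b)$ is the number of points of $X$ outside $\ker b$.

For $0\le e<q^k$ we have
\begin{equation}\label{g}
g_q(k,sq^{k-1}-e)=s\theta_{k-1}-\sum_{i\ge0}\lfloor e/q^i\rfloor .
\end{equation}
Take $s=\lceil d/q^{k-1}\rceil$ and $e=sq^{k-1}-d$, and let $\sigma$ be the sum of the $q$-ary digits of $e$. Since $(q-1)\sum_i\lfloor e/q^i\rfloor=qe-\sigma$, we get
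\begin{equation}\label{lam}
\lambda=\sigma-s+(q-1)\big(n-g_q(k,d)\big).
\end{equation}
In particular, a Griesmer code has $\lambda+1\le(k-1)(q-1)$.

\begin{lem}\label{basic}
Let $X$ be an $[n,k,d]$ Griesmer code with $k\ge2$.

(1) A subspace of dimension $j<k$ contains at most $\sum_{i=k-j}^{k-1}\lceil d/q^i\rceil$ points of $X$. In particular, $X$ is a set if $d\le q^{k-1}$.

(2) If $w_H(b)=d$, then $X\cap\ker b$ is an $[n-d,k-1,\lceil d/q\rceil]$ Griesmer code.
\end{lem}

Both parts are standard. The first is the Griesmer bound for the subcode vanishing on the subspace. The second describes the residual code; see \cite[Section 2.7]{HP}.

\subsection{Character sums}
Let $W$ be a finite vector space over $\F_q$. A \emph{cone} is a subset of $W\setminus\{0\}$ that is invariant under $\F_q^*$. For an $\F_q^*$-invariant real function $f$ on $W$ and a linear form $b$, put
$$\hat f(b)=\frac1{|W|}\sum_{x\in W}f(x)\chi(b(x)).$$
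The function $\hat f$ is real and $\F_q^*$-invariant, and $f(x)=\sum_b\hat f(b)\chi(b(x))$. The Fourier coefficients of the restriction of $f$ to a subspace $U$ are the sums of $\hat f$ over the cosets of $U^\perp$. In particular, the mean of $f$ on $U$ is $\sum_{b\in U^\perp}\hat f(b)$.

For a cone $\Omega$ put $S_\Omega(b)=\sum_{x\in\Omega}\chi(b(x))$. If $\Omega$ is the cone of a code whose $n$ points are distinct, then
\begin{equation}\label{wt}
S_\Omega(b)=(q-1)n-q\,w_H(b),\qquad\text{so}\qquad \max_{b\ne0}S_\Omega(b)=\lambda .
\end{equation}

\begin{lem}\label{moment}
Let $|W|=M$, and let $\Omega\subset W$ be a cone with $D$ elements. If $L\ge0$ and $S_\Omega(b)\le L$ for all $b\ne0$, then
$$L^2M\ge D\big(M-(L+2)D\big).$$
\end{lem}
\begin{proof}
Assume $D>0$ and write $S=S_\Omega$. Summing over $b\neq0$, orthogonality gives $\sum S=-D$, $\sum S^2=D(M-D)$ and $\sum S^3\ge-D^3$. Apply the Cauchy--Schwarz inequality to $1$ and $S$ with the nonnegative weights $L-S$. After division by $D$ it gives
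$$D(L+M-D)^2\le\big(L(M-1)+D\big)\big(L(M-D)+D^2\big).$$
Expanding and dividing by $M$, we obtain
$$L^2(M-D-1)+LD(D-1)\ge D(M-2D),$$
which implies the lemma.
\end{proof}

\subsection{Polynomials with multiple zeros}
The case $t_0=0$ of the next lemma is due to Bruen \cite{Br}; see also \cite{BS}. We prove the form that we need.

\begin{lem}\label{bruen}
Suppose that $F\in\F_q[z_1,\dots,z_m]$ vanishes to order at least $t$ at every nonzero element of $\F_q^m$, and to order exactly $t_0<t$ at $0$. Then
$$\deg F\ge(m+t-1)(q-1)+t_0 .$$
\end{lem}
\begin{proof}
Fix a graded monomial order. Let $I$ be the ideal of polynomials vanishing to order at least $t$ on all of $\F_q^m$. By the Chinese remainder theorem, $I$ has codimension $q^m\binom{m+t-1}{m}$. For $|\alpha|=t$ it contains $\prod_i(z_i^q-z_i)^{\alpha_i}$, with leading monomial $z^{q\alpha}$. Exactly $q^m\binom{m+t-1}{m}$ monomials are divisible by none of these $z^{q\alpha}$. Hence the leading monomial of every nonzero element of $I$ is divisible by one of them.

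Let $F_1=z_1^{t-1-t_0}F$, and let $Q\neq0$ be its homogeneous part of degree $t-1$. Put
$$F_2=Q(z_1-z_1^q,\dots,z_m-z_m^q)\prod_i(1-z_i^{q-1}).$$
Then $F_1-F_2\in I$. The leading monomial of $F_2$ is $z^{q\beta}\prod_iz_i^{q-1}$ with $|\beta|=t-1$, so it is not the leading monomial of $F_1-F_2$. Therefore $\deg F_1\ge\deg F_2=(t-1)q+m(q-1)$.
\end{proof}

\section{Griesmer codes over large fields}
In this section $k\ge5$ is fixed and $q$ is sufficiently large in terms of $k$. Implied constants depend only on $k$.

Let $X$ be an $[n,k,d]$ Griesmer code with $d\le q^{k-1}$. Let $\Omega$ be its cone, and put $Y=V\setminus(\Omega\cup\{0\})$ and $h=kq$. Define
$$f(0)=h,\qquad f=1\ \text{on }Y,\qquad f=0\ \text{on }\Omega .$$
For $b\ne0$ we have $q^k\hat f(b)=h-1-S_\Omega(b)\ge0$, by \eqref{lam} and \eqref{wt}. Thus \emph{the restriction of $f$ to every subspace has nonnegative Fourier coefficients, and they sum to $h$.}

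\subsection{The structure of the complement}
Call a subspace $W$ \emph{full} if $\dim W\ge5$ and $|Y\cap W|\ge\frac34|W|$.

\begin{lem}\label{incr}
All but $O(q^{k/2+2})$ elements of $Y$ lie in full subspaces.
\end{lem}
\begin{proof}
Let $Y'$ be the cone of elements of $Y$ that lie in no full subspace. Put $\rho(W)=|Y'\cap W|/\sqrt{|W|}$ and $\kappa=1/(30\sqrt k)$. We claim that if $\dim W\ge5$ and $\rho(W)\ge150h^2$, then some hyperplane $W'$ of $W$ has $\rho(W')\ge\kappa\rho(W)$.

Let $M=|W|$. Let $\nu$ and $\mu$ be the Fourier transforms on $W$ of $f$ and of the indicator function of $Y'$. The function $f^2-f$ is supported at $0$, so
$$\nu*\nu=\nu+(h^2-h)/M .$$
Put $\tau=h\sqrt{2/M}$, $\Gamma=\{b:\nu(b)\ge\tau\}$ and $A=\sum_{b\in\Gamma}\nu(b)$. Then $|\Gamma+\Gamma|\le(A/\tau)^2$. Summing the identity over $\Gamma+\Gamma$ and using $\nu\ge0$ gives $A^2\le h+A^2/2$. Hence $A\le\sqrt{2h}$.

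Let $\beta=|Y'\cap W|/M$, so that $\beta\ge100\tau h$. By Parseval's identity, $\sum\nu\mu=\sum\mu^2=\beta$. Since $W$ meets $Y'$, it is not full, and so $\nu(0)\mu(0)\le4\beta/5$. Also $\sum_{b\notin\Gamma}\nu(b)^2\le\tau h$, whence
$$\sum_{b\notin\Gamma}\nu(b)|\mu(b)|\le\sqrt{\tau h\beta}\le\beta/10 .$$
The terms with $b\in\Gamma\setminus\{0\}$ therefore contribute at least $\beta/10$ to $\sum\nu\mu$. So some $b\ne0$ has $\mu(b)\ge\beta/(10\sqrt{2h})$. The density of $Y'$ in $W'=\ker b$ is $\beta+(q-1)\mu(b)\ge\kappa\sqrt q\,\beta$, which proves the claim.

Suppose that $\rho(V)\ge150h^2\kappa^{-k}$. Applying the claim $k-4$ times gives a subspace $W$ of dimension $4$ with $\rho(W)\ge150h^2$. This is impossible, because $\rho(W)\le q^2$.
\end{proof}

\begin{lem}\label{full}
Let $W$ be full, and put $D=|\Omega\cap W|$.

(1) We have $D\le3h^3$.

(2) If $W$ is a maximal full subspace, then every coset of $W$ other than $W$ contains at most $2(D+h^2)\le8h^3$ elements of $Y$.
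\end{lem}
\begin{proof}
Let $M=|W|$, and let $a=1-(D+1-h)/M$ be the mean of $f$ on $W$.

(1) We may assume $D\ge h$. Then $\frac34\le a<1$ and $M(1-a)\le D$. The function $f-a$ has nonnegative Fourier coefficients on $W$, so
$$0\le\sum_{x\in W}(f(x)-a)^3\le h^3+M(1-a)^3-Da^3\le h^3+\frac D{16}-\frac{27D}{64}.$$

(2) Fix $x\notin W$. Each Fourier coefficient of $w\mapsto f(w+x)$ on $W$ is a sum of terms $\hat f(b)\chi(b(x))$ over a coset of $W^\perp$. As $\hat f\ge0$, its modulus is at most its value for $x=0$. By Parseval's identity, the variance of $f$ on $W+x$ is at most the variance on $W$. The latter is at most the mean of $(f-1)^2$ on $W$, and hence at most $(D+h^2)/M$. If $W+x$ contains $y$ elements of $Y$, it follows that $y(M-y)\le M(D+h^2)$. Thus
$$\min(y,M-y)\le2(D+h^2).$$

Let $F(x)$ be the mean of $f$ on $W+x$. Since $M\ge q^5$, each $F(x)$ is $O(q^{-2})$ or $1+O(q^{-2})$, and $F(0)$ is of the second kind. Let $U=\{x:F(x)>1/2\}$. From
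$$2\big(F(0)-F(x)\big)=\sum_{b\in W^\perp}\hat f(b)\,|1-\chi(b(x))|^2$$
we see that $\sqrt{F(0)-F(x)}$ is subadditive in $x$. Hence $U$ is closed under addition. It is also invariant under $\F_q^*$, so it is a full subspace containing $W$. By maximality $U=W$, and (2) follows.
\end{proof}

\begin{lem}\label{count}
There are fewer than $2h$ maximal full subspaces.
\end{lem}
\begin{proof}
Let $U\ne U'$ be two of them, and put $I=U\cap U'$. A nontrivial coset of $I$ in $U'$ contains at least $|I|-3h^3$ elements of $Y$, and it lies in a nontrivial coset of $U$. So $|I|\le11h^3$ by Lemma \ref{full}. Thus $U+U'$ consists of at least $q^5/(11h^3)$ cosets of $U$. By Lemma \ref{full} again, the mean of $f$ is $O(q^{-2})$ on $U+U'$ and $1+O(q^{-2})$ on $U$.

If $U_1,\dots,U_{2h}$ were distinct maximal full subspaces, we would obtain
$$0\le\sum_b\hat f(b)\Big(1-\sum_i\mathbf 1_{U_i^\perp}(b)\Big)^2=h-2h\big(1+O(q^{-2})\big)+O(h^2q^{-2}).$$
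The right side is $-h+O(1)$, a contradiction.
\end{proof}

\begin{lem}\label{struct}
There is a constant $K_1=K_1(k)$ with the following property. If $|Y|\ge K_1q^{k/2+2}$, then some maximal full subspace has codimension at most $(k-5)/2$.
\end{lem}
\begin{proof}
For large $K_1$, the maximal full subspaces cover at least half of $Y$ by Lemma \ref{incr}. By Lemma \ref{count}, the largest one, $U$, has $|U|\ge|Y|/(4h)$. Lemma \ref{full}(2) now gives
$$|Y\setminus U|\le\frac{8h^3q^k}{|U|}\le\frac{32h^4q^k}{|Y|}\le\frac{|Y|}2,$$
provided that $K_1\ge8k^2$. Hence $|U|\ge|Y|/2>q^{k/2+2}$, so $2\dim U\ge k+5$.
\end{proof}

\subsection{The distances attaining the bound}

\begin{thm}\label{main}
For every $k\ge5$ there is a constant $K$ with the following property. Let $q\ge K$, and let $X$ be an $[n,k,d]$ Griesmer code over $\F_q$ with
$$d\le q^{k-1}-Kq^{k/2+1}.$$
Then for some integer $c$ with $0\le c\le(k-5)/2$ one of the following holds.

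(1) $d_c<d\le d_c+2k^2q$.

(2) $d_c-q^c<d\le d_c$, and $X$ is disjoint from a subspace of codimension $c$.

Conversely, a Griesmer code exists whenever $1\le c\le k/2$ and $d_c-q^c<d\le d_c$.
\end{thm}
\begin{proof}
By \eqref{g}, $|Y|\ge(q-1)(q^{k-1}-d)$. For large $K$, Lemma \ref{struct} gives a maximal full subspace $U$ of codimension $c$ and dimension $u\ge c+5$. Let $B$ be the set of points of $X$ in $U$. Let $Z$ be the set of points lying neither in $X$ nor in $U$. Since $g_q(k,d_c)=\theta_{k-1}-\theta_{u-1}$, we have
\begin{equation}\label{BZ}
g_q(k,d)-g_q(k,d_c)=|B|-|Z| .
\end{equation}
With $D=(q-1)|B|$, Lemma \ref{full} gives
\begin{equation}\label{Zsize}
D\le3h^3,\qquad |Z|\le2(D+h^2)\frac{q^c-1}{q-1}=O(q^{c+2}).
\end{equation}

Suppose first that $d>d_c$. Lemma \ref{moment}, applied in $U$ with $L=h$, gives $h^2\ge D(1-O(1/q))$. By \eqref{BZ}, $d-d_c\le|B|\le2k^2q$. This is (1).

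From now on let $d=d_c-e$ with $e\ge0$. Then $c\ge1$. We prove (2) in three steps.

\emph{Step 1. The set $B$ is empty.} By Lemma \ref{basic}(1), a subspace of dimension $c+1$ contains at most $\theta_c-1$ points of $X$. Suppose that $P\in B$, and let $E$ be a uniformly random complement of $U$. The subspace $P+E$ meets $U$ only in $P$, so it always contains a point of $Z$. A given point outside $U$ lies in $P+E$ with probability $q^{1-u}$. Hence $|Z|\ge q^{u-1}\ge q^{c+4}$, contrary to \eqref{Zsize}.

Thus $D=0$. Now \eqref{BZ} and \eqref{Zsize} give $e\le|Z|\le4k^2q^{c+1}<q^{c+2}$. It remains to show that $e<q^c$. Assume the contrary.

\emph{Step 2. Reduction to a blocking property.} Suppose that $e\ge q^{c+1}$. A nonzero form vanishing on $U$ has weight at least $q^{k-1}-|Z|>d$, so a form $b$ of weight $d$ does not vanish on $U$. Intersect $V$, $U$, $X$ and $Z$ with $\ker b$. By Lemma \ref{basic}(2), we get a Griesmer code with the same $c$, and with $k,u,e$ replaced by $k-1,u-1,\lfloor e/q\rfloor$. So in every case we may assume that
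$$X\cap U=\emptyset,\qquad u\ge c+4,\qquad q^c\le e<q^{c+1}.$$
Only these properties and the Griesmer equality are used below.

Put $t=\lfloor e/q^c\rfloor$, so $1\le t\le q-1$. By \eqref{g},
\begin{equation}\label{Zup}
|Z|=\sum_{i\ge0}\lfloor e/q^i\rfloor<\frac{(t+1)q^{c+1}}{q-1}.
\end{equation}
Let $S$ be a subspace of codimension $c$ with $S+U=V$. It has $\theta_{k-1-c}$ points, of which $\theta_{u-1-c}$ lie in $U$. By Lemma \ref{basic}(1), at most $\theta_{k-1-c}-\theta_{u-1-c}-t$ of its points lie in $X$. So $S$ contains at least $t$ points of $Z$.

\emph{Step 3. The contradiction.} Among the subspaces of codimension $c$ with fewer than $t$ points of $Z$, choose $S_0$ with $\dim(S_0+U)$ maximal. Such subspaces exist, since $U$ is one. Let $t_0=|Z\cap S_0|$. By Step 2, $S_0+U\ne V$, and therefore
$$\dim(S_0\cap U)\ge2u-(k-1)\ge5 .$$
At least $q^{c-1}$ subspaces $T=S_0\oplus\langle v\rangle$ have $v\notin S_0+U$, and any two of them meet in $S_0$. Choose one with
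$$|Z\cap T|\le t_0+|Z|/q^{c-1}.$$

Fewer than $q$ hyperplanes cannot cover a vector space. So there is a linear form $\ell_1$ on $S_0$ that is nonzero on $S_0\cap U$ and on each of the $t_0\le q-2$ points of $Z\cap S_0$. Choose forms $\ell_2,\dots,\ell_5$ on $S_0$ so that $\ell_1,\dots,\ell_5$ are independent on $S_0\cap U$. For $a\in\F_q^5$ put $\ell_a=\sum_i a_i\ell_i$ and
$$S_a=\{x+\ell_a(x)v:x\in S_0\}.$$
If $a\ne0$, then $\ell_a(x)=1$ for some $x\in S_0\cap U$. Hence $v\in S_a+U$, and $S_a+U=T+U$ is larger than $S_0+U$. By the choice of $S_0$, the subspace $S_a$ contains at least $t$ points of $Z$.

Represent each point of $Z\cap T$ by a vector $x+zv$ with $x\in S_0$ and $z\in\F_q$. Let $F(a)$ be the product of the corresponding polynomials $z-\ell_a(x)$. No factor is identically zero, by the choice of $\ell_1$. Thus $F$ vanishes to order exactly $t_0$ at $0$, and to order at least $t$ at each $a\ne0$. Lemma \ref{bruen} and \eqref{Zup} give
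$$(t+4)(q-1)\le\frac{|Z|}{q^{c-1}}<\frac{(t+1)q^2}{q-1}.$$
But $(t+4)/(t+1)\ge1+3/q\ge q^2/(q-1)^2$ for $q\ge5$. This contradiction proves (2).

The converse is the construction of \cite{SS}. Write $V=\F_{q^{k-c}}\times E$, where $E\subset\F_{q^{k-c}}$ is a subspace of dimension $c$. The subspace $U=\F_{q^{k-c}}\times0$ and the $q^{k-c}$ subspaces $\{(ay,y):y\in E\}$ meet pairwise in $0$. Let $d_c-d=\sum_{i<c}\varepsilon_iq^i$. Delete the points of $U$, and for each $i$ those of $\varepsilon_i$ subspaces of dimension $i+1$, all taken inside different members of the second family. The remaining $g_q(k,d)$ points have minimum distance at least $d$, and hence exactly $d$.
\end{proof}

\begin{cor}\label{gap}
Let $q$ be sufficiently large in terms of $k$.

(1) For $k\ge5$, the number of $d\le q^{k-1}$ for which a Griesmer code of dimension $k$ exists lies between $q^{\lfloor k/2\rfloor}$ and $O(q^{k/2+1})$.

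(2) For $k\ge7$, there is no Griesmer code with
$$2k^2q<d\le(q-1)q^{k-2}-q .$$
A Griesmer code with $d=(q-1)q^{k-2}-e$ and $0\le e<q$ is the affine space $AG(k-1,q)$ with $e$ points removed.
\end{cor}
\begin{proof}
For the lower bound in (1), use the last construction with $c=\lfloor k/2\rfloor$ and do not delete $U$. The rest follows from Theorem \ref{main}, since $q^{k-2}\ge Kq^{k/2+1}$ for $k\ge7$ and large $q$.
\end{proof}

\begin{rem}\label{window}
Case (1) of Theorem \ref{main} occurs for every $c$, and the order $q$ of its interval is correct. Indeed, take all points outside a subspace $U$ of codimension $c$, together with a Reed--Solomon code of distance $d'\le q-k$ spanning $U$. This is a Griesmer code of distance $d_c+d'$.
\end{rem}

\section{Cyclic codes meeting the Griesmer bound}
In this section $q$ is arbitrary. Let $\cC$ be an $[n,k,d]$ constacyclic code with parity-check polynomial $H(x)$, and put
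$$R=\F_q[x]/(H(x)),\qquad G=\F_q^*\langle x\rangle\le R^* .$$
The codewords are the sequences $(b(x^{-i}))_{0\le i<n}$, where $b$ is a linear form on $R$. Since $x^n\in\F_q^*$, the code $\cC$ is the $s$-fold replication of the code $\cC_0$ with cone $G$, where $(q-1)n=s|G|$. Note that $G/\F_q^*$ is cyclic.

\subsection{A cubic bound}

\begin{lem}\label{gauss}
If $G\ne R^*$, then $(q-1)n\le\lambda(q^{k/2}+1)$.
\end{lem}
\begin{proof}
We may assume $s=1$. Choose a quotient ring $R'$ of $R$, of least order $N$, in which the image $G'$ of $G$ is not the whole unit group. Let $\psi$ be a nontrivial character of $R'^*$ that is trivial on $G'$. For a linear form $b$ on $R'$, consider the Gauss sum
$$\gamma(b)=\sum_{y\in R'^*}\psi(y)\chi(b(y)).$$
Then $\gamma(0)=0$ and $\sum_b\gamma(b)=0$.

We recall why $|\gamma(b)|\le\sqrt N$ for $b\ne0$. Suppose that $\ker b$ contains a nonzero ideal $I$. By minimality, $G'$ maps onto $(R'/I)^*$. So some unit $w\equiv1\pmod I$ has $\psi(w)\ne1$, and the substitution $y\mapsto wy$ shows that $\gamma(b)=0$. If $\ker b$ contains no nonzero ideal, the forms $y\mapsto b(wy)$ with $w\in R'^*$ are distinct, and their Gauss sums have the same modulus. The bound then follows from $\sum_b|\gamma(b)|^2=N|R'^*|$.

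By \eqref{wt}, $S_{G'}(b)\le\lambda':=\lambda|G'|/|G|$ for $b\ne0$. Parseval's identity gives
$$N|G'|=\sum_{b\ne0}\big(S_{G'}(b)-\lambda'\big)\overline{\gamma(b)}\le\sqrt N\big(\lambda'(N-1)+|G'|\big).$$
Hence $|G'|\le\lambda'(\sqrt N+1)$, and the lemma follows because $N\le q^k$.
\end{proof}

Now suppose that $G=R^*$. Write $R=R_1\times\cdots\times R_m$, where $R_i$ is local with maximal ideal $J_i$. Here $m$ is the number of distinct irreducible factors of $H$. For $b=(b_1,\dots,b_m)$ we have
\begin{equation}\label{prod}
S_G(b)=\prod_{i=1}^m S_i(b_i),\qquad
S_i(b_i)=\begin{cases}|R_i^*|&\text{if }b_i=0,\\ -|J_i|&\text{if }b_i\ne0\text{ and }b_i(J_i)=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{cubic}
Unless $G=R^*$ and $H$ has at most two distinct irreducible factors,
$$(q-1)n<\lambda(\lambda+1)(\lambda+2).$$
Moreover, if $G\ne R^*$, then
\begin{equation}\label{two}
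\frac{\lambda^2}{(q-1)n}+\frac{(\lambda+1)^2}{q^{k/2}}\ge1 .
\end{equation}
\end{thm}
\begin{proof}
Replication multiplies $n$ and $\lambda$ by $s$, so we may assume $s=1$. Put $D=(q-1)n$ and $r=q^{k/2}$.

Let $G\ne R^*$. Then $\lambda>0$, and Lemmas \ref{moment} and \ref{gauss} give
$$\frac{\lambda^2r^2}D\ge r^2-\lambda(\lambda+2)(r+1)=(r+1)\big(r-(\lambda+1)^2\big)+1 .$$
This proves \eqref{two} when $r\ge(\lambda+1)^2$, and otherwise \eqref{two} is trivial. We also have $r\ge(D-\lambda)/\lambda>0$. Hence $(D-\lambda)(1-\lambda^2/D)\le\lambda(\lambda+1)^2$, which implies $D<\lambda(\lambda+1)(\lambda+2)$.

Let $G=R^*$ and $m\ge3$. Number the factors so that $|R_3^*|$ is the largest. By \eqref{prod}, $\lambda\ge\prod_{i\ge3}|R_i^*|$. Therefore $\lambda^3\ge|R^*|=D$.
\end{proof}

\begin{rem}
By \eqref{lam}, the codes covered by Theorem \ref{cubic} satisfy
$$n-g_q(k,d)>\Big(\frac n{(q-1)^2}\Big)^{1/3}-(k-1).$$
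The excluded rings $R$ are listed in the proof of Theorem \ref{class}.
\end{rem}

\subsection{The classification}
For $k_1+k_2=k$, let $\cS(k_1,k_2)$ be the Solomon--Stiffler code formed by the points outside two complementary subspaces of dimensions $k_1$ and $k_2$. Its cone is the unit group of $\F_{q^{k_1}}\times\F_{q^{k_2}}$. By \eqref{wt} and \eqref{prod}, it has $\lambda=1$ and the weights shown in Table 1. The optimal codes of \cite{HY,V1} are the case $k_1=1$.

\begin{center}\small
Table 1. Weight distribution of $\cS(k_1,k_2)$\\[2pt]
\begin{tabular}{cc}
\hline
Weight & Frequency\\
\hline
$0$ & $1$\\
$q^{k-1}-q^{k_1-1}-q^{k_2-1}$ & $(q^{k_1}-1)(q^{k_2}-1)$\\
$q^{k-1}-q^{k_2-1}$ & $q^{k_2}-1$\\
$q^{k-1}-q^{k_1-1}$ & $q^{k_1}-1$\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{class}
Let $\cC$ be a constacyclic $[n,k,d]$ Griesmer code over $\F_q$ with $k\ge3$. Repeated roots are allowed. Up to monomial equivalence, one of the following holds.

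(1) $\cC$ is a replicated simplex code.

(2) $\cC$ is the $s$-fold replication of $\cS(k_1,k_2)$, where $\gcd(k_1,k_2)=1$ and $1\le s\le q-1$.

(3) $n<(k-1)(q^{k/2}+1)$ and $n<(k-1)^3(q-1)^2$. If $q^{k/2}\ge2(k-1)^2(q-1)^2$, which holds for all but finitely many pairs $(q,k)$ with $k\ge5$, then also
$$n<2(k-1)^2(q-1).$$

Conversely, every code in (1) or (2) is equivalent to a constacyclic Griesmer code.
\end{thm}
\begin{proof}
Recall that $\lambda+1\le(k-1)(q-1)$. If $G\ne R^*$, then (3) follows from Lemma \ref{gauss} and Theorem \ref{cubic}.

Let $G=R^*$, so that $R^*/\F_q^*$ is cyclic. Put $J=J_1\times\cdots\times J_m$. Since $g_q(k,sd')\le s\,g_q(k,d')$ for every $d'$, the code $\cC_0$ is also a Griesmer code.

\emph{Case 1: $m\ge3$.} The group $(\F_q^*)^m/\F_q^*$ is cyclic, so $q=2$. The degrees $f_i$ of the distinct irreducible factors of $H$ are then pairwise coprime, and at most one equals $1$. Order them so that $f_1<f_2<\cdots<f_m$. We have
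$$2^{f_3}-1\ge3f_3-2\ge f_1+f_2+f_3+1 .$$
Also $2^{f_i}-1\ge f_i+1$ for $i>3$, and $|J|\ge\dim J+1$. By \eqref{prod},
$$\lambda\ge|J|\prod_{i\ge3}(2^{f_i}-1)\ge k+1,$$
a contradiction.

\emph{Case 2: $m\le2$ and $J\ne0$.} The group $1+J$ embeds in $R^*/\F_q^*$ and maps onto $J/J^2$. Hence $|J/J^2|=p$. So $q=p$, and $H$ has exactly one repeated factor, which is linear. Let $e$ be its multiplicity. The cyclic group $1+J$ has order $p^{e-1}$ and exponent $p^{\lceil\log_pe\rceil}$. Thus $e=2$ or $(p,e)=(2,3)$.

If $m=1$, then $k=e=3$ and $\cC$ is a binary $[4s,3,2s]$ code. The Griesmer equality forces $s=1$, and (3) holds. If $m=2$, then \eqref{prod} shows that $\cC_0$ has $\lambda=p^{e-1}$ and minimum distance $p^{k-1}-p^{k-2}-p^{e-1}$. But \eqref{lam} requires $\lambda\le1$ for this distance, a contradiction.

\emph{Case 3: $m\le2$ and $J=0$.} If $m=1$, we obtain (1). If $m=2$, then $\cC_0=\cS(k_1,k_2)$. With $j=\gcd(k_1,k_2)$, the group $R^*/\F_q^*$ contains $(\F_{q^j}^*)^2/\F_q^*$, which is cyclic only for $j=1$. As $k\ge3$, it follows that $k_1\ne k_2$. Lemma \ref{basic}(1) gives $\lceil d/q^{k-1}\rceil=s$. By \eqref{lam}, the digit sum of $s(q^{k_1-1}+q^{k_2-1})$ is $2s$, so $s\le q-1$. This is (2).

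Conversely, \eqref{lam} shows that the codes in (1) and (2) are Griesmer codes. For both families $R^*/\F_q^*$ is cyclic; in (2), the map $(y,z)\mapsto y/z$ embeds it in $\F_{q^{k_1k_2}}^*$. Listing the points as powers of a generator gives a constacyclic code.
\end{proof}

The following known codes show that the bounds of this section are sharp in the senses stated in Section 1.

\begin{exa}
Let $Q$ be a power of $q$, let $R=\F_{Q^4}$, and let $G$ have order $(Q-1)(Q^2+1)$. Then $G$ is the cone of an ovoid of $PG(3,Q)$ \cite{Eb}. The corresponding code over $\F_q$ has $\lambda=Q-1$ and
$$(q-1)n=\lambda(\lambda^2+2\lambda+2).$$
So the ratio of the two sides of the cubic bound tends to $1$ as $Q\to\infty$. For $Q=q$ this is a $[q^2+1,4,q^2-q]$ Griesmer code. Hence the order $q^2$ in Theorem \ref{class}(3) is best possible for $k=4$.
\end{exa}

\begin{exa}
Let $q=r^2$ be even. The points $(y,1)\in\F_{q^2}\times\F_q$ with $y^{q+1}\in\F_r$ form a maximal arc of degree $r$ \cite{De}. Removing $(0,1)$ leaves a cyclic $[(r-1)(q+1),3,(r-1)q-1]$ Griesmer code. So the order $q^{3/2}$ is best possible for $k=3$. For $k\ge5$, the cyclic Reed--Solomon codes of length $q-1$ show the same for the order $q$.
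\end{exa}

\section{Concluding remarks}
For fixed $k\ge5$ and large $q$, we have decided whether the Griesmer bound is attained for all but $O(q^{k/2+1})$ of the distances $d\le q^{k-1}$. Over every field, we have shown that a sufficiently long cyclic Griesmer code is a replicated simplex code or belongs to a single three-weight family.

Some ranges are not settled here. For $d\le q^{k-1}$, they are the intervals $d_c<d\le d_c+2k^2q$ and the range $q^{\lfloor k/2\rfloor}\le q^{k-1}-d<Kq^{k/2+1}$. The former include the problem of how long an almost MDS code can be. In the latter, complements of Baer subgeometries appear, so the subfields of $\F_q$ play a role. We have also not classified the short codes in Theorem \ref{class}(3). Finally, it would be interesting to have an analogue of Theorem \ref{main} for $d>q^{k-1}$, where points may be repeated.

\begin{thebibliography}{99}
\bibitem{BS} S. Ball, O. Serra, Punctured combinatorial Nullstellens\"atze, Combinatorica 29 (2009), 511--522.
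\bibitem{Ba} I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.
\bibitem{Br} A. A. Bruen, Polynomial multiplicities over finite fields and intersection sets, J. Combin. Theory Ser. A 60 (1992), 19--33.
\bibitem{De} R. H. F. Denniston, Some maximal arcs in finite projective planes, J. Combin. Theory 6 (1969), 317--319.
\bibitem{Eb} G. L. Ebert, Partitioning projective geometries into caps, Canad. J. Math. 37 (1985), 1163--1175.
\bibitem{FS} S. Ferret, L. Storme, Minihypers and linear codes meeting the Griesmer bound: improvements to results of Hamada, Helleseth and Maekawa, Des. Codes Cryptogr. 25 (2002), 143--162.
\bibitem{He} T. Helleseth, A characterization of codes meeting the Griesmer bound, Inform. Control 50 (1981), 128--159.
\bibitem{HY} Z. Heng, Q. Yue, Several classes of cyclic codes with either optimal three weights or a few weights, arXiv:1510.05355.
\bibitem{Ho} A. J. Hoffman, On spectrally bounded graphs, in: A Survey of Combinatorial Theory, North-Holland, 1973, 277--283.
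\bibitem{HP} W. C. Huffman, V. Pless, Fundamentals of Error-Correcting Codes, Cambridge University Press, 2003.
\bibitem{Ih} F. Ihringer, Approximately strongly regular graphs, arXiv:2205.05792.
\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon, S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.
\bibitem{RST} E. R\"aty, B. Sudakov, I. Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, arXiv:2311.02070.
\bibitem{SS} G. Solomon, J. J. Stiffler, Algebraically punctured cyclic codes, Inform. Control 8 (1965), 170--179.
\bibitem{St} L. Storme, Linear codes meeting the Griesmer bound, minihypers and geometric applications, Le Matematiche 59 (2004), 367--392.
\bibitem{V1} G. Vega, A characterization of a class of optimal three-weight cyclic codes of dimension 3 over any finite field, arXiv:1508.05077.
\bibitem{V2} G. Vega, An extended characterization of a class of optimal three-weight cyclic codes over any finite field, arXiv:1609.07183.
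\end{thebibliography}
\end{document}
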